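\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks,unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact}{Fact}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\tuple}[1]{\left\langle #1 \right\rangle}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Rfl}{\mathrm{Ref}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lo}[1]{#1^{\downarrow}}
\newcommand{\up}[1]{#1^{\uparrow}}
\newcommand{\mv}{\rightrightarrows}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\TC}{TC}

\title{Iterated reflection in intuitionistic set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E70; Secondary: 03E35, 03E55, 03F55}

\begin{document}

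\begin{abstract}
  The classical reflection theorem yields an infinite ascending sequence of reflecting sets, and it needs no choice principle to do so. We show, assuming a measurable cardinal, that this form of the theorem is unprovable in $\IZF$, even if the existence of single reflecting sets is added as an axiom scheme. In fact, $\IZF$ together with this scheme and ``every set belongs to a Mahlo set'' does not prove that there is an infinite ascending sequence of inaccessible sets. The same is true over every intermediate propositional logic other than the classical one. It follows that a function symbol bounding the witnesses of a formula, which Scott's trick supplies in $\ZF$, cannot in general be added to $\IZF$ conservatively.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the L\'evy--Montague reflection theorem, in its iterated form, does not carry over to intuitionistic Zermelo--Fraenkel set theory. Replacement, collection and reflection are equivalent over the remaining axioms of $\ZF$, but the usual proofs select a least ordinal, which is not possible intuitionistically. Following work of Goodman \cite{goodman85}, Friedman and \v{S}\v{c}edrov \cite{friedman-scedrov85} proved that replacement no longer implies collection. They also proved that the sets provided by collection need not be definable. We are concerned with the next step, from collection to reflection. Throughout, $\IZF$ has the axioms of extensionality, pairing, union, powerset and infinity, and the schemes of separation, collection and set induction.

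For a finite list $\Phi$ of formulae, say that $b$ \emph{reflects} $\Phi$ if $b$ is transitive and $\forall \vec{x} \in b\ (\varphi(\vec{x}) \leftrightarrow \varphi^b(\vec{x}))$ holds for each $\varphi \in \Phi$, where $\vec{x}$ lists the free variables of $\varphi$. In $\ZF$, there is a closed unbounded class of $\alpha$ such that $V_\alpha$ reflects $\Phi$. Two consequences of this can be stated without reference to the ordering of the ordinals:
\begin{itemize}
  \item $\Rfl$: for every $a$ there is a set $b \ni a$ that reflects $\Phi$;
  \item $\Rfl_\omega$: for every $a$ there is a sequence $a \in b_0 \in b_1 \in \cdots$ of sets that reflect $\Phi$.
\end{itemize}
Here a \emph{sequence} always means a function with domain $\omega$. As far as we know, it has been open whether $\IZF$ proves either scheme.\footnote{Without powerset, even the classical theory does not prove $\Rfl$, by a theorem of Friedman, Gitman and Kanovei \cite{fgk19}.} We answer the question for $\Rfl_\omega$. The question for $\Rfl$ is not settled here.

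The gap between the two schemes is small, as the next observation shows. It is modelled on Aczel's analysis \cite{aczel08} of relativised dependent choice.

\begin{proposition}[$\IZF + \Rfl$]
  \label{prop:dc}
  For any $a$, there is an inhabited set $s$, all of whose elements contain $a$ and reflect $\Phi$, such that $\forall x \in s\ \exists y \in s\ x \in y$. Hence dependent choice implies $\Rfl_\omega$.
\end{proposition}

\begin{proof}
  Let $\psi(x, y)$ say that $x \in y$ and $y$ reflects $\Phi$, so that $\forall x\ \exists y\ \psi(x, y)$. Take $c \ni a$ reflecting $\psi$ and $\exists y\ \psi$. Then $\forall x \in c\ \exists y \in c\ \psi(x, y)$, and $s = \{y \in c : \psi(a, y)\}$ is as required.
\end{proof}

Classically, the appeal to dependent choice can be eliminated by always taking the least rank that works. We shall see that nothing replaces this device in $\IZF$. The counterexample comes from the large sets of Friedman and \v{S}\v{c}edrov \cite{friedman-scedrov84} and Aczel \cite{aczel86}, whose definitions we use in the following form. Write $R : a \mv b$ for $\forall x \in a\ \exists y \in b\ \tuple{x, y} \in R$. An inhabited transitive set $A$ is
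\begin{itemize}
  \item \emph{regular} if, whenever $a \in A$ and $R : a \mv A$, there is $b \in A$ such that $R : a \mv b$ and $\forall y \in b\ \exists x \in a\ \tuple{x, y} \in R$;
  \item \emph{inaccessible} if it is regular, $\omega \in A$, and it is closed under union and powerset;
  \item \emph{Mahlo} if it is inaccessible and, whenever $a \in A$ and $R : A \mv A$, there is an inaccessible $B \in A$ such that $a \in B$ and $R : B \mv B$.
\end{itemize}
A regular set $A \ni \omega$ is closed under pairing, as one sees from the relation $\{\tuple{0, x}, \tuple{1, y}\}$. In $\ZFC$, the set $V_\lambda$ is inaccessible or Mahlo whenever the cardinal $\lambda$ is. Our result is the following.

\begin{theorem}
  \label{thm:main}
  Assume $\ZFC$ and that there is a measurable cardinal. Then there is a Kripke model with two nodes that satisfies
  \[\IZF + \Rfl + \text{``every set belongs to a Mahlo set''},\]
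  but satisfies neither of the following:
  \begin{itemize}
    \item there is a sequence $\omega \in A_0 \in A_1 \in \cdots$ of regular sets;
    \item the scheme $\Rfl_\omega$.
  \end{itemize}
\end{theorem}

Thus a Mahlo set need not provide an infinite ascending sequence of inaccessible sets. Another way in which counting inaccessible sets departs from counting inaccessible cardinals was found by Ziegler \cite[Chapter 6]{ziegler14}, who showed that over $\mathrm{CZF}$ one inaccessible set is equiconsistent with $\omega$ many; see also \cite{jeon-matthews}. That result concerns consistency strength, whereas ours concerns provability. At the end of the paper we derive the consequences for intermediate logics and for Scott's trick.

\section{Constructing the model}

The upper node of our model is an Ehrenfeucht--Mostowski model of $\ZFC$, generated by indiscernibles in the style of Silver that are ordered like the rationals. The root is attached to it by gluing, so that a set at the root consists of its present members together with its value at the upper node. Kripke models were already the tool in \cite{goodman85,friedman-scedrov85}, and models whose later nodes are nonstandard appear in work of Hendtlass and Lubarsky \cite{hendtlass-lubarsky16}. We keep only the finitely supported sets at the root, as in Mostowski's ordered model \cite[section 4.5]{jech73}. Collection will hold because automorphisms move witnesses into a bounded region, an argument familiar from set theory with a proper class of urelements.

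We work in $\ZFC$. Fix a measurable cardinal $\kappa$ and a well-ordering $\lhd$ of $V_\kappa$, and let $\mathfrak{A} = \tuple{V_\kappa; \in, \lhd}$.

\begin{fact}
  There is an infinite set $H$ of Mahlo cardinals below $\kappa$ such that:
  \begin{itemize}
    \item $\tuple{V_\lambda; \in, \lhd} \prec \mathfrak{A}$ for each $\lambda \in H$;
    \item any two increasing tuples from $H$ of equal length satisfy the same formulae in $\mathfrak{A}$ with parameters from $V_\lambda$, where $\lambda$ is the least entry occurring in either tuple.
  \end{itemize}
\end{fact}

Indeed, fix a normal measure on $\kappa$. By Rowbottom's theorem \cite[Theorem 10.22]{jech03}, every partition of $[\kappa]^{<\omega}$ into fewer than $\kappa$ pieces has a homogeneous set of measure one. So for each $\xi < \kappa$ there is a set $H_\xi$ of measure one that is indiscernible in $\mathfrak{A}$ over $V_\xi$. Intersect the diagonal intersection of the $H_\xi$ with the set of Mahlo $\lambda$ such that $\tuple{V_\lambda; \in, \lhd} \prec \mathfrak{A}$, which also has measure one.

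By compactness, there is a model $N \equiv \mathfrak{A}$ with elements $c_q$, for $q \in \Q$, such that each tuple $c_{q_1}, \ldots, c_{q_k}$ with $q_1 < \cdots < q_k$ has the same type as the increasing $k$-tuples from $H$. Since $\lhd$ gives definable Skolem functions, we may assume that every element of $N$ has the form $\tau(c_{\vec{q}})$ for a definable function $\tau$. Then $N$ is a countable model of $\ZFC$ with unboundedly many Mahlo cardinals. The properties in the Fact are expressed by formulae in finitely many indiscernibles, so they hold of the $c_q$ in $N$.

Let $G$ be the group of order automorphisms of $\Q$. By indiscernibility, it acts on $N$ by automorphisms via $\sigma(\tau(c_{\vec{q}})) = \tau(c_{\sigma \vec{q}})$. For finite $E \subseteq \Q$, let $G_E$ be the subgroup fixing $E$ pointwise. We say that $E$ \emph{supports} an object if every element of $G_E$ fixes that object. Finally, put
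\[v_q = (V_{c_q})^N, \qquad N_q = \{t \in N : t \in^N v_q\}.\]
Each $N_q$ is an elementary substructure of $N$ and is transitive with respect to $\in^N$. Moreover $\sigma[N_q] = N_{\sigma q}$, and $v_r \in N_q$ whenever $r < q$.

\begin{lemma}
  \label{lem:generated}
  $N_q$ consists exactly of the elements definable from $\{c_r : r < q\}$. In particular, $N_q = \bigcup_{r < q} N_r$ and $N = \bigcup_{q \in \Q} N_q$.
\end{lemma}

\begin{proof}
  Such elements lie in $N_q$ because $N_q \prec N$. Conversely, let $t \in N_q$. Adding a dummy argument if necessary, write $t = \tau(c_{\vec{p}}, c_{\vec{r}})$, where $\vec{p} < q = r_1 < \cdots < r_k$. Choose $\vec{s}$ with $\vec{p} < s_1 < \cdots < s_k < q$ and let $t' = \tau(c_{\vec{p}}, c_{\vec{s}})$. Since $t \in N_{r_1}$, indiscernibility gives $t' \in N_{s_1}$. The formula $t' = \tau(c_{\vec{p}}, \vec{y})$ therefore has all its parameters in $N_{s_1}$. It holds of $c_{\vec{s}}$, so it holds of $c_{\vec{r}}$ too, and $t = t'$.
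\end{proof}

We now define the sets at the root, which we call \emph{names}. By recursion on $\alpha \leq \kappa$, let $D^\alpha$ be the set of pairs $x = \tuple{\lo{x}, \up{x}}$ such that:
\begin{itemize}
  \item $\up{x} \in N$, and $\lo{x} \subseteq D^\beta$ for some $\beta < \alpha$;
  \item $\up{u} \in^N \up{x}$ for every $u \in \lo{x}$;
  \item $x$ has a finite support under the action $\sigma x = \tuple{\{\sigma u : u \in \lo{x}\}, \sigma \up{x}}$.
\end{itemize}
The sets $D^\alpha$ are $G$-invariant and form a continuous increasing hierarchy. If $\lambda$ is inaccessible and $\alpha < \lambda$, then $|D^\alpha| < \lambda$. We write
\[D = D^\kappa, \qquad D_q = \{x \in D : \up{x} \in N_q\}, \qquad D_q^\alpha = D_q \cap D^\alpha.\]
A name thus has two independent measures of height, an ordinal and a rational. Note that $x \in D_q^\alpha$ implies $\lo{x} \subseteq D_q^\alpha$. The next lemma lowers the rational height of a name without disturbing anything far enough below it.

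\begin{lemma}
  \label{lem:move}
  Let $r < s < q$.
  \begin{enumerate}
    \item If $\sigma \in G$ is the identity below $r$, then it fixes every element of $N_r$ and of $D_r$.
    \item For every $y \in D_q^\alpha$ there is $\sigma \in G$, equal to the identity outside the interval $(r, q)$, such that $\sigma y \in D_s^\alpha$. The same holds with $N_q, N_s$ in place of $D_q^\alpha, D_s^\alpha$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The claim in (1) about $N_r$ is immediate from Lemma~\ref{lem:generated}, and the claim for $D_r^\alpha$ follows by induction on $\alpha$. For (2), the same lemma gives $s' \in (s, q)$ with $y \in D_{s'}^\alpha$, respectively $y \in N_{s'}$. Take any $\sigma$ that is the identity outside $(r, q)$ and sends $s'$ to $s$.
\end{proof}

Our Kripke model has the structure $\tuple{N; \in^N}$ at the upper node and the domain $D$ at the root, with transition map $x \mapsto \up{x}$. Equality is identity at each node, so distinct names may become equal later. When a formula containing names is evaluated in $N$, each name $x$ is read as $\up{x}$. Writing $\Vdash$ for truth at the root, we have $\Vdash u \in x$ exactly when $u \in \lo{x}$. The symbols $\bot, \land, \lor, \exists$ are interpreted at the root as in a classical structure, while
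\begin{align*}
  \Vdash \varphi \rightarrow \psi \quad &\text{iff} \quad N \vDash \varphi \rightarrow \psi \text{, and $\Vdash \varphi$ implies $\Vdash \psi$}, \\
  \Vdash \forall x\ \varphi(x) \quad &\text{iff} \quad N \vDash \forall x\ \varphi(x) \text{, and $\Vdash \varphi(x)$ for all $x \in D$}.
\end{align*}
This semantics is sound for intuitionistic logic with equality. By induction on formulae, $\Vdash \varphi(\vec{x})$ implies both $N \vDash \varphi(\vec{x})$ (\emph{persistence}) and $\Vdash \varphi(\sigma \vec{x})$ for every $\sigma \in G$ (\emph{invariance}). Also, $\Vdash \forall u \in x\ \varphi(u)$ holds exactly when this formula is true in $N$ and $\Vdash \varphi(u)$ for all $u \in \lo{x}$. When we verify a statement already known to be true in $N$, we shall mention only the conditions on names.

\begin{lemma}
  \label{lem:comprehension}
  Let $\varphi(u)$ be a formula with names as parameters. Suppose that $X = \{u \in D : {\Vdash \varphi(u)}\}$ is included in $D^\alpha$, where $\alpha < \kappa$, and that $N \vDash t = \{u : \varphi(u)\}$. Then $z = \tuple{X, t}$ belongs to $D^{\alpha + 1}$ and $\Vdash \forall u\ (u \in z \leftrightarrow \varphi(u))$.
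\end{lemma}

\begin{proof}
  By persistence, $\up{u} \in^N t$ for all $u \in X$. By invariance, a common support of the parameters supports $z$. Thus $z \in D^{\alpha + 1}$, and the last claim follows from the clauses for $\forall$ and $\rightarrow$.
\end{proof}

\begin{proposition}
  \label{prop:basic}
  The model satisfies extensionality, pairing, union, powerset, separation, infinity and set induction.
\end{proposition}

\begin{proof}
  All of these hold in $N$. If $\Vdash \forall u\ (u \in x \leftrightarrow u \in y)$, then $\lo{x} = \lo{y}$ and $\up{x} = \up{y}$, which gives extensionality. For the next four axioms, apply Lemma~\ref{lem:comprehension} to the formulae
  \[u = x \lor u = y, \qquad \exists w \in x\ u \in w, \qquad u \subseteq x, \qquad u \in x \land \varphi(u).\]
  If $x, y \in D^\alpha$, then every name $u$ satisfying one of these at the root lies in $D^\alpha$. For the third formula, this is because $\Vdash u \subseteq x$ implies $\lo{u} \subseteq \lo{x}$.

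  For infinity, define
  \[\hat{n} = \tuple{\{\hat{m} : m < n\}, n^N}, \qquad \hat{\omega} = \tuple{\{\hat{n} : n \in \omega\}, \omega^N}.\]
  These names are fixed by $G$. At the root, $\hat{0}$ is the empty set and $\widehat{n + 1}$ is the successor of $\hat{n}$. So $\hat{\omega}$ is inductive, and any $x$ that is inductive at the root has $\hat{n} \in \lo{x}$ for all $n$. Hence $\Vdash$ ``$\hat{\omega}$ is the least inductive set''.

  Finally, suppose $\Vdash \forall x\ (\forall u \in x\ \varphi(u) \rightarrow \varphi(x))$. Then $N \vDash \forall x\ \varphi(x)$, and induction on $\alpha$ gives $\Vdash \varphi(x)$ for every $x \in D^\alpha$.
\end{proof}

The role of the classical $V_\alpha$ will be played by the names
\[U(q, \alpha) = \tuple{D_q^\alpha, v_q} \qquad (q \in \Q,\ \alpha < \kappa).\]
Each of these is supported by $\{q\}$, lies in $D^{\alpha + 1}$ and is transitive in the model. If $s < q$ and $\alpha < \lambda$ for a limit ordinal $\lambda < \kappa$, then $\Vdash U(s, \alpha) \in U(q, \lambda)$.

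\begin{proposition}
  \label{prop:reflection}
  The model satisfies $\Rfl$, and hence all of $\IZF$.
\end{proposition}

\begin{proof}
  Let $a \in D$. Since $\kappa$ is inaccessible, there is a limit ordinal $\lambda < \kappa$ with $a \in D^\lambda$ that has the following closure property for all formulae $\psi$ and all $\vec{x} \in D^\lambda$: if $\Vdash \psi(\vec{x}, y)$ for some $y \in D$, then this holds for some $y \in D^\lambda$, and likewise with $\nVdash$ in place of $\Vdash$. Choose $s$ with $a \in D_s$.

  The set $D_s^\lambda$ has the same closure property. Indeed, given $\vec{x} \in D_s^\lambda$ and a suitable $y \in D^\lambda$, there are $r < s < q$ with $\vec{x} \in D_r$ and $y \in D_q$. Lemma~\ref{lem:move} gives $\sigma$ that fixes $\vec{x}$ and sends $y$ into $D_s^\lambda$, and $\sigma y$ is still suitable by invariance.

  Put $U = U(s, \lambda)$. We claim that
  \[\Vdash \varphi(\vec{x}) \quad \text{if and only if} \quad \Vdash \varphi^U(\vec{x})\]
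  for all $\varphi$ and all $\vec{x} \in D_s^\lambda$. This is proved by induction on $\varphi$. The atomic cases and those of $\land, \lor$ are trivial. In the cases of $\rightarrow$ and $\forall$, the requirements imposed on $N$ by the two sides agree because $N_s \prec N$. For $\rightarrow$, the remaining requirements agree by the inductive hypothesis. For $\exists$ and $\forall$, they agree by the inductive hypothesis together with the closure of $D_s^\lambda$ under witnesses and counterexamples respectively. Using $N_s \prec N$ once more, we get $\Vdash \forall \vec{x} \in U\ (\varphi(\vec{x}) \leftrightarrow \varphi^U(\vec{x}))$ for every $\varphi$. As $\Vdash a \in U$, this proves $\Rfl$.

  Collection follows inside the model. If $\forall x \in a\ \exists y\ \varphi(x, y, \vec{z})$, then any $b \ni \tuple{a, \vec{z}}$ that reflects $\varphi$ and $\exists y\ \varphi$ satisfies $\forall x \in a\ \exists y \in b\ \varphi(x, y, \vec{z})$.
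\end{proof}

\section{Large sets inside the model}

Finiteness of supports makes large sets plentiful, because no single relation can tell apart the levels just below a given rational.

\begin{proposition}
  \label{prop:mahlo}
  Let $q \in \Q$ and let $\lambda < \kappa$ be inaccessible. Then $\Vdash$ ``$U(q, \lambda)$ is inaccessible''. If $\lambda$ is Mahlo, then $\Vdash$ ``$U(q, \lambda)$ is Mahlo''. Consequently, the model satisfies that every set belongs to a Mahlo set.
\end{proposition}

\begin{proof}
  Write $U = U(q, \lambda)$. In $N$, the set $v_q$ is Mahlo. We have $\hat{\omega} \in D_q^\lambda$. Since $N_q \prec N$ and $\lambda$ is a limit, $D_q^\lambda$ is closed under the names for union and powerset constructed in Proposition~\ref{prop:basic}.

  Now let $a \in D_q^\lambda$ and $R \in D$. Choose $r < q$ such that $a \in D_r$ and some support of $R$ is disjoint from $(r, q)$, and fix $s \in (r, q)$. Any $\sigma$ that is the identity outside $(r, q)$ then fixes $R$, and so also $\up{R}$.

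  For regularity, suppose $\Vdash R : a \mv U$. For each $x \in \lo{a}$ there is $y \in D_q^\lambda$ with $\Vdash \tuple{x, y} \in R$. Since $x \in D_r$, Lemma~\ref{lem:move} and invariance let us take $y \in D_s^\lambda$. As $|\lo{a}| < \lambda$, there is a single $\alpha < \lambda$ such that $y$ can always be taken in $D_s^\alpha$. In the same way, each $x \in^N \up{a}$ lies in $N_r$ and has an $\up{R}$-successor in $N_q$ by persistence, so it has one in $N_s$. Together these give
  \[\Vdash U(s, \alpha) \in U \ \land\ R : a \mv U(s, \alpha).\]
  Inside the model, the set $b = \{y \in U(s, \alpha) : \exists x \in a\ \tuple{x, y} \in R\}$ belongs to $U$, because $U$ is transitive and closed under powerset. Hence $U$ is regular, and so inaccessible.

  Next, let $\lambda$ be Mahlo and suppose instead that $\Vdash R : U \mv U$. Consider the limit ordinals $\mu < \lambda$ such that $a \in D^\mu$ and every $x \in D_q^\mu$ has some $y \in D_q^\mu$ with $\Vdash \tuple{x, y} \in R$. They form a closed unbounded subset of $\lambda$, so we can choose such a $\mu$ that is inaccessible. Given $x \in D_s^\mu$, take $r' \in (r, s)$ with $x \in D_{r'}$. Lemma~\ref{lem:move}, applied to $r' < s < q$, moves the corresponding $y$ into $D_s^\mu$ while fixing $x$ and $R$. Likewise, every element of $N_s$ has an $\up{R}$-successor in $N_s$. Thus $B = U(s, \mu)$ satisfies
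  \[\Vdash a \in B \ \land\ B \in U \ \land\ R : B \mv B,\]
  and $B$ is inaccessible by the first part of the proof.

  The last claim holds in $N$, and it holds at the root because every name lies in $D_q^\lambda$ for some $q$ and some Mahlo $\lambda < \kappa$.
\end{proof}

On the other hand, we shall show that passing from one regular set to a larger one always brings in new rationals. To measure this we need Mostowski's lemma on least supports \cite[section 4.5]{jech73}, whose proof we include.

\begin{lemma}
  \label{lem:support}
  Every $t \in N$ has a least finite support $\supp(t)$. For $\sigma \in G$, we have $\supp(\sigma t) = \sigma[\supp(t)]$, and $\sigma t = t$ holds exactly when $\sigma$ fixes $\supp(t)$ pointwise.
\end{lemma}

\begin{proof}
  Every $t$ has a finite support. It suffices to show that if $E$ and $F$ support $t$ and $e \in E \setminus F$, then $E' = E \setminus \{e\}$ supports $t$. Let $I$ be the largest interval that contains $e$ and is disjoint from $E'$. For $\sigma \in G_{E'}$, the value $\sigma t$ depends only on $\sigma e$. So $h(\sigma e) = \sigma t$ defines a $G_{E'}$-equivariant map $h : I \rightarrow N$. Some $\sigma$ fixes $E' \cup F$ pointwise and moves $e$ to a point $e' > e$, and then $h(e') = t = h(e)$. Any two points $i < j$ of $I$ are the images of $e, e'$ under an element of $G_{E'}$, so $h(i) = h(j)$. Thus $h$ is constant, as required.

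  The equation for $\supp(\sigma t)$ is now clear. If $\sigma t = t$, then $\sigma$ maps the finite set $\supp(t)$ onto itself and preserves its order, so it fixes this set pointwise.
\end{proof}

For a name $x$, define
\[S(x) = \bigcup_{u \in \lo{x}} \supp(\up{u}) \subseteq \Q.\]
Then $S(\sigma x) = \sigma[S(x)]$, and $\Vdash x \subseteq y$ implies $S(x) \subseteq S(y)$.

\begin{lemma}
  \label{lem:growth}
  If $\Vdash$ ``$A$ and $B$ are regular and $\omega \in A \in B$'', then $S(A) \subsetneq S(B)$.
\end{lemma}

\begin{proof}
  Transitivity of $B$ gives $S(A) \subseteq S(B)$. Suppose that $S(A) = S(B)$. We shall construct a relation that violates the regularity of $B$.

  Let $E$ support both $A$ and $B$, and put $T = \{\up{y} : y \in \lo{B}\}$. This set is countable and $G_E$-invariant, and it contains $0^N$. Enumerate it as $t_0, t_1, \ldots$. For each $m$ we have $\supp(t_m) \subseteq S(A)$, so we can choose $u_1, \ldots, u_k \in \lo{A}$, with $k \geq 1$, such that
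  \[\supp(t_m) \subseteq \supp(\up{u_1}) \cup \cdots \cup \supp(\up{u_k}).\]
  Let $w_m$ be the unique name such that $\Vdash w_m = \tuple{\hat{m}, \tuple{u_1, \ldots, u_k}}$. Since $A$ is closed under pairing in the model, $w_m \in \lo{A}$.

  Suppose that $\sigma w_m = \pi w_n$, where $\sigma, \pi \in G$. A tuple determines its entries, and equality at the root is identity. By invariance, it follows that $m = n$ and $\sigma u_i = \pi u_i$ for all $i$. By Lemma~\ref{lem:support}, $\pi^{-1} \sigma$ fixes each $\supp(\up{u_i})$ pointwise, and hence $\sigma t_m = \pi t_n$. We can therefore define $g : \lo{A} \rightarrow T$ by
  \[g(\sigma w_m) = \sigma t_m \qquad (\sigma \in G_E,\ m \in \omega),\]
  with $g(w) = 0^N$ for all remaining $w \in \lo{A}$. This map is surjective and $G_E$-equivariant.

  Let $\lo{R}$ consist of the names for the ordered pairs $\tuple{w, y}$, where $w \in \lo{A}$, $y \in \lo{B}$ and $\up{y} = g(w)$. Let $\up{R}$ be the full product $\up{A} \times \up{B}$, computed in $N$. Then $R = \tuple{\lo{R}, \up{R}}$ is a name, supported by $E$, and
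  \[\Vdash \tuple{w, y} \in R \quad \text{if and only if} \quad w \in \lo{A},\ y \in \lo{B} \text{ and } \up{y} = g(w).\]
  Since $g$ takes values in $T$ and $\up{B}$ is non-empty in $N$, we have $\Vdash R : A \mv B$. By regularity, there is $b \in \lo{B}$ such that $\Vdash R : A \mv b$. Choose $w \in \lo{A}$ with $g(w) = \up{b}$. There must be $y \in \lo{b}$ with $\Vdash \tuple{w, y} \in R$. But then
  \[\up{b} = g(w) = \up{y} \in^N \up{b},\]
  which is impossible in a model of $\ZFC$.
\end{proof}

Let $(\dagger)$ be the following sentence: \emph{there is a sequence $f$ of transitive sets such that $\omega \in f(0)$ and, for each $n \in \omega$, there exists a regular set $A$ with $f(n) \in A \in f(n + 1)$}. It asks only for a sequence of bounds, and makes no choice among the regular sets themselves. Even this is too much for our model.

\begin{proposition}
  \label{prop:no-sequence}
  $\nVdash (\dagger)$.
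\end{proposition}

\begin{proof}
  Suppose that the name $f$ witnesses $(\dagger)$ at the root, and let $E$ be a finite support of $f$. For each $n \in \omega$ there is a unique name $b_n$ with $\Vdash f(\hat{n}) = b_n$. Since $G_E$ fixes $f$ and $\hat{n}$, invariance shows that it fixes $b_n$. So $S(b_n)$ is a union of $G_E$-orbits in $\Q$. There are only $2|E| + 1$ such orbits, and hence $S(b_n)$ takes only finitely many values.

  For each $n$, choose a name $A_n$ such that $\Vdash$ ``$A_n$ is regular and $b_n \in A_n \in b_{n + 1}$''. By transitivity, the model satisfies $b_n \subseteq A_n \subseteq b_{n + 1}$, and so also $\omega \in A_n \in A_{n + 1}$. Lemma~\ref{lem:growth} now gives
  \[S(b_n) \subseteq S(A_n) \subsetneq S(A_{n + 1}) \subseteq S(b_{n + 2})\]
  for every $n$, a contradiction.
\end{proof}

It remains to assemble the theorem stated in the introduction.

\begin{mainagain}
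  Assume $\ZFC$ and that there is a measurable cardinal. Then there is a Kripke model with two nodes that satisfies
  \[\IZF + \Rfl + \text{``every set belongs to a Mahlo set''},\]
  but satisfies neither of the following:
  \begin{itemize}
    \item there is a sequence $\omega \in A_0 \in A_1 \in \cdots$ of regular sets;
    \item the scheme $\Rfl_\omega$.
  \end{itemize}
\end{mainagain}

\begin{proof}
  The model satisfies the displayed theory by Propositions~\ref{prop:basic}, \ref{prop:reflection} and~\ref{prop:mahlo}. By Proposition~\ref{prop:no-sequence}, it is enough to derive $(\dagger)$ in this theory from each of the two statements. For the first, take $f(n) = A_{2n}$.

  For the second, let $\theta(x, y)$ say that $x \in y$ and $y$ is regular, so that our theory proves $\forall x\ \exists y\ \theta(x, y)$. Use $\Rfl_\omega$ to obtain a sequence $\omega \in f(0) \in f(1) \in \cdots$ of sets reflecting $\theta$ and $\exists y\ \theta$. For each $n$, reflection to $f(n + 1)$ gives $A \in f(n + 1)$ with $\theta(f(n), A)$. Thus $f$ witnesses $(\dagger)$.
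\end{proof}

\section{A closing remark}

We record two consequences, still assuming a measurable cardinal. Since the conclusions are arithmetical statements about provability, the consistency of $\ZFC$ with a measurable cardinal is in fact enough for them. We have not tried to optimise this hypothesis.

First, no propositional principle short of excluded middle restores the classical theorem. For an intermediate propositional logic $\Lambda$, adding $\Lambda$ to a set theory means adding all set-theoretic instances of its theorems.

\begin{corollary}
  $\IZF + \Rfl + \Lambda$ proves $\Rfl_\omega$ if and only if $\Lambda$ is classical logic.
\end{corollary}

\begin{proof}
  If $\Lambda$ is classical, the theory is $\ZF$. Every other intermediate logic is contained in the logic of the two-element chain (see \cite{chagrov-zakharyaschev97}), so its instances hold in the model of Theorem~\ref{thm:main}.
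\end{proof}

Second, for a formula $\varphi(x, y)$, let $\IZF(F_\varphi)$ extend $\IZF$ by a unary function symbol $F$, allowed in all schemes, with the axiom
\[\forall x\ \bigl(\exists y\ \varphi(x, y) \rightarrow \exists y \in F(x)\ \varphi(x, y)\bigr).\]
Over $\ZF$ such an extension is conservative, since Scott's trick defines $F(x)$ as the set of witnesses of least rank. By the theorem of Friedman and \v{S}\v{c}edrov \cite{friedman-scedrov85}, bounds for witnesses cannot in general be defined in $\IZF$. We now see that postulating them even yields new theorems in the original language.

\begin{corollary}
  Let $\theta(x, y)$ say that $x \in y$ and $y$ is regular. Then $\IZF(F_\theta)$ proves a sentence not mentioning $F$ that is unprovable in $\IZF + \Rfl$.
\end{corollary}

\begin{proof}
  In $\IZF(F_\theta)$, define $f(0) = \TC(\{\omega\})$ and $f(n + 1) = \TC(F(f(n)))$ by recursion, where $\TC$ denotes transitive closure. If $\forall x\ \exists y\ \theta(x, y)$, then $f$ witnesses $(\dagger)$. So this theory proves
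  \[\bigl(\forall x\ \exists y\ \theta(x, y)\bigr) \rightarrow (\dagger),\]
  which fails in our model by Propositions~\ref{prop:mahlo} and~\ref{prop:no-sequence}.
\end{proof}

Whether $\IZF$ proves the one-step scheme $\Rfl$ remains open. Theorem~\ref{thm:main} does show that a proof cannot follow the classical pattern, in which a reflecting set is the union of a sequence of sets, each containing witnesses for the elements of the previous one. For the formula $\theta$, no such sequence of transitive sets $\omega \in f(0) \in f(1) \in \cdots$ can be shown to exist.

\end{document}
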